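# POWER VARIATIONS OF FRACTIONAL MARTINGALES AND A SHARP LÉVY CHARACTERIZATION OF THE FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

We prove that a continuous process is a fractional Brownian motion if and only if its fundamental transform is a local martingale and, for one exponent $p\ge2$, its normalized $p$-variation along one sequence of partitions has the correct limit in probability. No Hölder or moment condition is required. For $1\le p<2$ the statement is false for every Hurst parameter $H$, and it becomes true when the bracket of the martingale is absolutely continuous. For $H>\frac12$ and paths that are Hölder continuous of all orders below $H$, absolute continuity can be replaced by any polynomial rate of convergence of the $\frac1H$-variation, and by no slower rate.

**1. Introduction.** A fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ is a continuous centered Gaussian process $B^H$ with $B^H_0=0$ and $E|B^H_t-B^H_s|^2=|t-s|^{2H}$. For $H=\frac12$ it is the Brownian motion, which by Lévy's theorem is the only continuous local martingale starting at zero with quadratic variation $t$. For other values of $H$, the martingale property belongs to the *fundamental transform*

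$$M_t=\int_0^t s^{1/2-H}(t-s)^{1/2-H}\,dB_s \tag{1.1}$$

of $B=B^H$ (see Norros, Valkeila and Virtamo [7]). The question studied here is which variation of a process $B$, together with the martingale property of $M$, forces $B$ to be an fBm.

Two answers are known. Write $m_p=E|G|^p$, where $G$ is standard normal.

THEOREM 1.1 (Hu, Nualart and Song [4]; Mishura and Valkeila [6]). *Let $B$ be a centered square integrable process with $B_0=0$, whose paths are Hölder continuous of every order less than $H$ on bounded intervals. Suppose that $M$ is a martingale. Then each of the following conditions holds if and only if $B$ is an fBm with parameter $H$.*

(a) *([4]) For all $t>0$, $\sum_{k=1}^n|B_{tk/n}-B_{t(k-1)/n}|^{1/H}\to m_{1/H}\,t$ in $L^1$; and, if $H>\frac12$, the bracket of $M$ is absolutely continuous.*

(b) *([6]) For all $t>0$, $n^{2H-1}\sum_{k=1}^n|B_{tk/n}-B_{t(k-1)/n}|^{2}\to t^{2H}$ in $L^1$.*

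In [4] a local martingale is allowed and square integrability is not needed. That paper also shows that absolute continuity cannot be omitted from (a) when $\frac12<H<\frac34$, and it leaves the range $H\ge\frac34$ undecided.

We treat all exponents at once. Let $\pi_n=\{0=t^n_0<t^n_1<\cdots\}$ be deterministic, locally finite partitions of $[0,\infty)$ with mesh $\delta_n\to0$. For a cell $I=(a,b]$ of $\pi_n$ put $\Delta_IB=B_b-B_a$, and for a compact interval $J$ put

$$V_n^p(B;J)=\sum_{I\subset J}|I|^{1-pH}|\Delta_IB|^p. \tag{1.2}$$

Suppose that $B$ is merely continuous, that $M$ is a local martingale, and that $V^p_n(B;J)\to m_p|J|$ in probability for all $J\subset(0,\infty)$. We obtain the following results.

(A) If $p\ge2$, then $B$ is an fBm. The same holds for $1\le p<2$ if the bracket of $M$ is absolutely continuous (Theorem 3.2). The partitions are arbitrary, except for a mild regularity condition when $H>\frac12$ and $p\ge2$. The choices $p=\frac1H$ and $p=2$ give both parts of Theorem 1.1 without the Hölder condition, the moment conditions or the convergence in $L^1$.

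(B) Let $H\ge\frac12$ and $1<p<2$, and let the partitions be uniform. If the Hölder condition is kept and the variation converges at some polynomial rate, then $B$ is an fBm (Theorem 3.5). Together with (A), this characterizes fBm by its $\frac1H$-variation for every $H$, with no hypothesis on the bracket.

(C) Both statements are sharp. For every $H\in(0,1)$, every $1\le p<2$ and every rate slower than all powers, there is a counterexample that satisfies the Hölder condition and attains that rate (Proposition 3.7). In particular, this settles the range $H\ge\frac34$. For $H\ge\frac12$ we also describe all counterexamples with continuous $M$ (Proposition 3.4).

Several ideas come from earlier work. From [4] we take the reduction to a fractional martingale, the approximation by step processes, and the use of a singular clock to build counterexamples. Bounding the bracket by the quadratic variation sums is the strategy of [6]. Laws of large numbers like Lemma 2.4 are proved, for uniform partitions, in [4] when $p=\frac1H$ and in [1] for càdlàg volatilities. The proof of (B) makes quantitative a convex comparison of the kind studied by Hajek [3]. The main new tool for (A) is a lower bound on the variation that needs no prior information on the bracket (Proposition 2.5).

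Section 2 deals with power variations of fractional martingales. Section 3 contains the characterizations and the counterexamples. Auxiliary lemmas are proved in the Appendix.

**2. Power variations of fractional martingales.** We work with a filtration $(\mathcal F_t)$ satisfying the usual conditions. Local martingales are càdlàg and start at zero, and processes on $[0,\infty)$ are extended by zero to negative times. Set

$$\alpha=H-\tfrac12,\qquad \kappa=\Big(\frac{2H\,\Gamma(3/2-H)}{\Gamma(H+1/2)\Gamma(2-2H)}\Big)^{1/2},\qquad \theta=\kappa\,\Gamma(1+\alpha)\Gamma(1-\alpha).$$

Unless stated otherwise, $J=[u,v]$ with $0<u<v$. The symbol $\sum_I$ denotes summation over the cells $I=(a,b]\subset J$ of $\pi_n$, and $h=b-a$. We write $o_P(1)$ for a sequence tending to zero in probability.

The partitions are called *uniform* if $t_i^n=i\delta_n$. They are called *regular* if there is $\rho>0$ such that $t^n_{i+1}-t^n_i\ge\rho\,(t^n_i-t^n_{i-1})$ for all $n$ and $i$. Some statements use the following hypothesis.

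(R). Either $\alpha\le0$ or the partitions are regular.

We use the notion of fractional martingale from [4] in an integrated form, which presupposes no regularity.

DEFINITION 2.1. A continuous adapted process $X$ with $X_0=0$ is a *fractional martingale driven by* the local martingale $N$ if

$$\int_0^t(t-s)^{-\alpha}X_s\,ds=\theta\int_0^tN_s\,ds,\qquad t\ge0. \tag{2.1}$$

Let $g(x)=x_+^\alpha-(x-1)_+^\alpha$, where $x_+^\alpha=0$ for $x\le0$, and let

$$k_I(s)=\kappa h^{-1/2}g\big((b-s)/h\big)=\kappa h^{-H}\big[(b-s)_+^\alpha-(a-s)_+^\alpha\big].$$

By the Mandelbrot–Van Ness representation [5], a two-sided Brownian motion $W$ defines an fBm with $h^{-H}\Delta_IB^H=\int_{\mathbb R}k_I\,dW$. Since also $|g(x)|\le Cx^{\alpha-1}$ for $x\ge2$, we have

$$\int_{\mathbb R}k_I^2\,ds=1,\qquad \int_{-\infty}^{b-d}k_I^2\,ds\le C(h/d)^{2-2H}\quad(d\ge h). \tag{2.2}$$

If $\alpha>0$, then $g$ is positive and decreasing on $[1,\infty)$. Hence, under (R), there is $c_0=c_0(H,\rho)>0$ such that

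$$hk_I^2\ge c_0\quad\begin{cases}\text{on }(a,b),&\text{if }\alpha\le0,\\ \text{on the cell preceding }I,&\text{if }\alpha>0.\end{cases} \tag{2.3}$$

For a continuous local martingale $N$ we put, whenever the integrals exist,

$$Z_I(N)=\int_0^bk_I\,dN,\qquad \widetilde V_n^p(N;J)=\sum_Ih\,|Z_I(N)|^p.$$

For $p\ge1$, both $(V_n^p)^{1/p}$ and $(\widetilde V^p_n)^{1/p}$ are seminorms. On $[0,u/2]$ we have $|k_I|+|k_I'|\le C_Jh^{1-H}$, so integration by parts gives

$$\Big|\int_0^{u/2}k_I\,dN\Big|\le C_Jh^{1-H}\sup_{[0,u/2]}|N|. \tag{2.4}$$

If $\alpha\ge0$, then $dg$ is a finite signed measure on $[0,\infty)$ of total mass zero, and $\int x^{1/2}|dg|(x)<\infty$. In this case integration by parts gives

$$Z_I(N)=\kappa h^{-1/2}\int_{[0,\infty)}(N_{b-hx}-N_b)\,dg(x). \tag{2.5}$$

Finally, we write the Lebesgue decomposition of the bracket of a continuous $N$ as $d\langle N\rangle=\sigma^2ds+d\nu$. Here $\sigma\ge0$ is predictable, and $\nu$ is carried by a predictable set $D$ whose sections are almost surely Lebesgue null.

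LEMMA 2.2. *Let $X$ be a fractional martingale driven by $N$.*

(i) *If $\alpha>0$, then $h^{-H}\Delta_IX$ equals the right side of (2.5), even if $N$ has jumps.*

(ii) *If $\alpha\le0$, then $N$ is continuous, and $|\kappa\int_0^r(t-s)^\alpha dN_s|\le\sup_{[0,r]}|X|$ for $r\le t$.*

(iii) *If $N$ is continuous, then for each $t$ the integral $\kappa\int_0^t(t-s)^\alpha dN_s$ exists and equals $X_t$ almost surely. Thus $V_n^p(X;J)=\widetilde V_n^p(N;J)$.*

PROOF. If $\alpha=0$, then $X=N$. If $\alpha>0$, solving the Abel equation (2.1) gives $X_t=\kappa\alpha\int_0^t(t-s)^{\alpha-1}N_s\,ds$. This implies (i) and (iii).

Let $\beta=-\alpha>0$. Differentiating (2.1) gives $\theta N_s=\beta\int_0^s(s-z)^{\beta-1}X_z\,dz$, so $N$ is continuous. For $r<t$, insert this expression into

$$\int_0^r(t-s)^{-\beta}dN_s=(t-r)^{-\beta}N_r-\beta\int_0^r(t-s)^{-\beta-1}N_s\,ds,$$

and use the identity

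$$\beta\int_z^r(t-s)^{-\beta-1}(s-z)^{\beta-1}ds=\frac1{t-z}\Big(\frac{r-z}{t-r}\Big)^\beta.$$

After the substitution $r-z=(t-r)y$, we obtain

$$\kappa\int_0^r(t-s)^{\alpha}dN_s=\frac1{\Gamma(\beta)\Gamma(1-\beta)}\int_0^\infty\frac{y^{\beta-1}}{1+y}\,X_{r-(t-r)y}\,dy.$$

The right side is an average against a probability density. It is therefore bounded by $\sup_{[0,r]}|X|$, and it tends to $X_t$ as $r\uparrow t$. A continuous local martingale that converges almost surely has a finite bracket ([8], Chapter V, §1). This proves (ii) and (iii). $\square$

The next estimate is of a standard kind; for $p=\frac1H$, see also the concentration bound in [2], Lemma 6.4.

LEMMA 2.3. *For $p\ge1$, every compact interval $J\subset[0,\infty)$ and $\delta_n\le1$,*

$$E\big|V_n^p(B^H;J)-m_p|J|\big|^2\le C\big(\delta_n^{1/2}+\delta_n^{1-H}\big).$$

PROOF. The bias is at most $2m_p\delta_n$. If $G$ and $G'$ are jointly standard normal with correlation $r$, the Hermite expansion gives $|\operatorname{Cov}(|G|^p,|G'|^p)|\le m_{2p}|r|$. For two cells at distance $d\ge\delta_n^{1/2}$, the normalized increments satisfy

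$$|r|\le(|I||I'|)^{1-H}d^{2H-2}\le\delta_n^{1-H}.$$

The remaining pairs of cells have total weight $\sum|I||I'|\le C\delta_n^{1/2}$. $\square$

LEMMA 2.4. *Let $p\ge1$, and let $N$ be a continuous local martingale. Suppose that on $[u/2,v]$ we have $\nu=0$ and $\sigma$ is bounded by a constant. Then $\widetilde V_n^p(N;J)\to m_p\int_J\sigma^p\,ds$ in probability.*

PROOF. By (2.4) we may replace $N$ by $\int1_{(u/2,v]}\,dN$. After enlarging the probability space, we may then write $N=\int\sigma\,dW$, with $\sigma$ bounded and $W$ a two-sided Brownian motion.

Let $q=p\vee2$, and let $\phi$ be bounded and predictable. The Burkholder–Davis–Gundy (BDG) and Jensen inequalities give $E|Z_I(\int\phi\,dW)|^q\le C\int k_I^2(s)E|\phi_s|^q\,ds$. By Hölder's inequality and Lemma A.1,

$$\limsup_nE\,\widetilde V^p_n\Big(\int\phi\,dW;J\Big)\le C\Big(E\int_J|\phi_s|^q\,ds\Big)^{p/q}.$$

Bounded predictable step processes are dense among the predictable processes in $L^q([0,v]\times\Omega)$. By the triangle inequality, it is therefore enough to prove that $\widetilde V_n^p(\int\phi\,dW;J)\to m_p\int_J|\phi|^p\,ds$ for such a step process $\phi$.

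The cells within distance $\varepsilon$ of the finitely many steps contribute at most $C(\varepsilon+\delta_n)$ in $L^1$. On each remaining subinterval, $\phi$ equals a bounded random variable $\phi_0$, and (2.2) gives

$$\Big\|Z_I\Big(\int\phi\,dW\Big)-\phi_0h^{-H}\Delta_IB^H\Big\|_{L^p}\le C(h/\varepsilon)^{1-H}.$$

Apply Lemma 2.3 on these subintervals and let $\varepsilon\downarrow0$. $\square$

Lemma 2.4 needs a bound on the bracket. The next result extracts such a bound from the variation itself.

PROPOSITION 2.5. *Let $X$ be a fractional martingale driven by a continuous $N$. The following hold with a constant $c>0$ depending only on $H$ and, in (ii), on $\rho$.*

(i) *If the sequence $V^1_n(X;J)$ is tight, then for every $\ell>0$,*

$$V_n^1(X;J)\ge\frac c\ell\int_J(\sigma_s\wedge\ell)^2\,ds-o_P(1).$$

(ii) *If (R) holds and the sequence $V_n^2(X;J)$ is tight, then*

$$V_n^2(X;J)\ge c\,(\langle N\rangle_v-\langle N\rangle_u)-o_P(1).$$

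PROOF. Let $q=1$ in case (i) and $q=2$ in case (ii). Fix $K>0$ and put

$$\tau=\inf\{t:|X_t|+|N_t|+\langle N\rangle_t\ge K\}.$$

Since $c$ will not depend on $K$, it suffices to prove the inequalities on $\{\tau\ge v\}$. For a cell $I_i=(t_{i-1},t_i]\subset J$ of length $h_i$, set

$$L^i_r=\int_0^{r\wedge\tau}k_{I_i}\,dN,\qquad \xi_i=h_i|L^i_{t_i}|^q\,1_{\{\tau>t_{i-2}\}},\qquad E_i=E(\,\cdot\mid\mathcal F_{t_{i-2}}).$$

*Step* 1. We claim that each $L^i$ is a bounded martingale, and that $\max_i\xi_i$ is bounded by a constant and tends to zero.

If $\alpha<0$, Lemma 2.2(ii) gives $|L^i_r|\le2Kh_i^{-H}$. This suffices, because $1-qH>0$. If $\alpha\ge0$, apply (2.5) to $N$ stopped at $r\wedge\tau$. This gives

$$h_i^{1/2}|L^i_r|\le\kappa\int\omega(\delta_nx)\,|dg|(x),$$

where $\omega\le2K$ is the modulus of continuity of $N^\tau$ on $(-\infty,v]$. The claim follows by dominated convergence.

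At most two indices satisfy $t_{i-2}<\tau<t_i$. Hence $\sum_i\xi_i\le V_n^q(X;J)+2\max_i\xi_i$, and $\sum_i\xi_i$ is tight. Lemma A.3, applied separately to even and odd indices, yields

$$\sum_i\xi_i=\sum_iE_i\xi_i+o_P(1). \tag{2.6}$$

On $\{\tau\ge v\}$ the left side equals $V_n^q(X;J)$.

*Step* 2. Let $q=2$. Put $\xi_i'=c_0\int_{I_i}d\langle N^\tau\rangle$ if $\alpha\le0$, and $\xi_i'=c_0\int_{I_{i-1}}d\langle N^\tau\rangle$ if $\alpha>0$. Since $L^i$ is a bounded martingale, (2.3) gives

$$E_i\xi_i\ge h_iE_i\int_{t_{i-2}}^{t_i}k_{I_i}^2\,d\langle N^\tau\rangle\ge E_i\xi_i'.$$

The bracket of $N^\tau$ is bounded and continuous. So (2.6) also holds for the $\xi_i'$, and $\sum_i\xi'_i\to c_0\int_Jd\langle N^\tau\rangle$. This proves (ii).

*Step* 3. Let $q=1$, and put $\zeta_r=L^i_r-L^i_{t_{i-2}}$ for $r\in[t_{i-2},t_i]$. Since $|L^i_{t_{i-2}}|\le E_i|L^i_{t_i}|$, we have $E_i|\zeta_{t_i}|\le2E_i|L^i_{t_i}|$.

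Stop $\zeta$ when its bracket reaches $\ell^2$, call the terminal value $\bar\zeta$, and put $A=\langle\zeta\rangle_{t_i}\wedge\ell^2$. By Hölder's inequality, optional stopping and BDG,

$$E_iA=E_i\bar\zeta^2\le(E_i|\bar\zeta|)^{2/3}(E_i\bar\zeta^4)^{1/3}\le(E_i|\zeta_{t_i}|)^{2/3}(C\ell^2E_iA)^{1/3}.$$

Thus $E_i|L^i_{t_i}|\ge c_1\ell^{-1}E_iA$ with an absolute constant $c_1>0$. Define

$$\xi_i'=\frac{c_1h_i}{\ell}\int_{I_i}k_{I_i}^2(s)(\sigma_s\wedge\ell)^21_{\{s\le\tau\}}\,ds.$$

The integral here is at most $\langle\zeta\rangle_{t_i}$, and at most $\ell^2$ by (2.2). Hence it is at most $A$, and $E_i\xi_i\ge E_i\xi_i'$. Also $\xi_i'\le c_1\ell h_i$, so (2.6) holds for the $\xi'_i$. Lemma A.1 with $\varphi=\kappa^2g^21_{(0,1)}$ gives

$$\sum_i\xi_i'\to\frac{c_1\kappa^2}{2H\ell}\int_J(\sigma_s\wedge\ell)^21_{\{s\le\tau\}}\,ds.$$

This proves (i). $\square$

We can now recover the bracket from the variation.

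THEOREM 2.6. *Let $X$ be a fractional martingale driven by $N$, let $p\ge1$, and let $w$ be a positive continuous deterministic function on $(0,\infty)$. Suppose that $V_n^p(X;J)\to m_p\int_Jw^p\,ds$ in probability for every $J$. Assume one of the following:*

(a) *$p\ge2$ and (R) holds;*

(b) *the quadratic variation $[N]$ is absolutely continuous.*

*Then $N$ is continuous and $d\langle N\rangle=w^2ds$.*

PROOF. By Hölder's inequality, for $1\le q\le p$,

$$V^q_n(X;J)\le m_p^{q/p}\,|J|\max_Jw^q+o_P(1). \tag{2.7}$$

We first prove that $N$ is continuous. Only case (a) with $\alpha>0$ needs an argument. Suppose that a path of $N$ has a jump of size $j$ at a time $t>0$. Let $I=(a,b]$ be the cell following the one that contains $t$. Then $x_n=(b-t)/h\in[1,1+1/\rho]$. The function $s\mapsto N_s-j1_{\{s\ge t\}}$ is bounded on $(-\infty,t+1]$ and continuous at $t$. So Lemma 2.2(i) and dominated convergence give

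$$h^{-\alpha}\Delta_IX=\kappa j\,g(x_n)+o(1).$$

Hence $\liminf_nV_n^2(X;J)\ge\kappa^2g(1+1/\rho)^2j^2$ whenever $t$ is interior to $J$. On the other hand, (2.7) shows that almost surely $\liminf_nV_n^2(X;J)\le m_p^{2/p}|J|\max_Jw^2$ for all $J$ with rational endpoints. Shrinking $J$ to $t$ gives $j=0$.

Next we show that $\nu=0$ and $\sigma\le Cw$ almost everywhere, with $C$ deterministic. In case (a), Proposition 2.5(ii) and (2.7) give $\int_Jd\langle N\rangle\le C|J|\max_Jw^2$ for all rational $J$, which is enough. In case (b), $\nu=0$ by assumption. Proposition 2.5(i), (2.7) and Lebesgue differentiation give $(\sigma_s\wedge\ell)^2\le C\ell w(s)$ for almost all $s$ and all rational $\ell>0$. Letting $\ell\to\sigma_s$ gives $\sigma_s\le Cw(s)$.

Lemmas 2.2(iii) and 2.4 now apply. They show that $\int_J\sigma^p\,ds=\int_Jw^p\,ds$ almost surely for all rational $J$. Therefore $\sigma=w$ almost everywhere. $\square$

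For $\alpha\ge0$ and $p<2$, the singular part of the bracket does not affect the limit.

PROPOSITION 2.7. *Let $\alpha\ge0$ and $1\le p<2$. For every continuous local martingale $N$, $\widetilde V^p_n(N;J)\to m_p\int_J\sigma^p\,ds$ in probability.*

PROOF. By stopping, we may assume that $\langle N\rangle_\infty$ is bounded. Lemma 2.4 applies to $N^\ell=\int1_{D^c}1_{\{\sigma\le\ell\}}\,dN$. The bracket of $N-N^\ell$ is $\sigma^21_{\{\sigma>\ell\}}ds+d\nu$. By BDG, Lemma A.2 and the reverse Fatou lemma,

$$\limsup_nE\,\widetilde V_n^p(N-N^\ell;J)\le CE\Big(\int_0^\infty\sigma^21_{\{\sigma>\ell\}}\,ds\Big)^{p/2}.$$

The right side tends to zero as $\ell\to\infty$, and the triangle inequality finishes the proof. $\square$

**3. Characterization of fractional Brownian motion.** We first give (1.1) a meaning that does not rely on Hölder continuity.

DEFINITION 3.1. Let $B$ be continuous with $B_0=0$. A càdlàg process $M$ with $M_0=0$ is the *fundamental transform* of $B$ if, almost surely, the limits $Y_t=\lim_{\varepsilon\downarrow0}\int_\varepsilon^ts^{-\alpha}dB_s$ exist and

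$$\int_0^tM_s\,ds=\int_0^t(t-s)^{-\alpha}Y_s\,ds,\qquad t\ge0. \tag{3.1}$$

The process $Y$ is then continuous, with $Y_0=0$. If $H\le\frac12$, every continuous $B$ has a fundamental transform. Under the Hölder condition of Theorem 1.1, the transform exists for every $H$ and equals (1.1), by Lemma A.4.

We shall use the following facts from [7] (see also [4], formulas (3.1) and (3.2)). If $W$ is a Brownian motion, then

$$B^H_t=\kappa\int_0^ts^{-\alpha}\Big[t^\alpha(t-s)^\alpha-\alpha\int_s^tz^{\alpha-1}(z-s)^\alpha dz\Big]dW_s \tag{3.2}$$

is an fBm, and its fundamental transform is $\theta\int_0^ts^{-\alpha}dW_s$. Every fBm has such a representation.

Our main result is the following.

THEOREM 3.2. *Fix $H\in(0,1)$, $p\ge1$ and one sequence of partitions with mesh tending to zero. If $H>\frac12$ and $p\ge2$, assume that the partitions are regular. For a continuous process $B$ with $B_0=0$, the following are equivalent.*

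(1) *$B$ is an fBm with Hurst parameter $H$.*

(2) *$B$ has the following properties.*

 (i) *Its fundamental transform $M$ exists and is a local martingale, in some filtration to which $B$ is adapted.*

 (ii) *$V_n^p(B;J)\to m_p|J|$ in probability for every compact interval $J\subset(0,\infty)$.*

 (iii) *If $p<2$, the quadratic variation $[M]$ is almost surely absolutely continuous.*

PROOF. The facts just recalled and Lemma 2.3 show that (1) implies (2). Assume (2). By (3.1), $Y$ is a fractional martingale driven by $N=M/\theta$.

*Step* 1. We transfer (ii) from $B$ to $Y$. For $0<a<b$,

$$B_b-B_a=\int_a^bs^\alpha dY_s=b^\alpha(Y_b-Y_a)-\alpha\int_a^bs^{\alpha-1}(Y_s-Y_a)\,ds. \tag{3.3}$$

For cells in $J$, the last term is bounded by $Ch\sup_J|Y|$. Consequently,

$$\Big|V_n^p(B;J)^{1/p}-\Big(\sum_Ib^{p\alpha}h^{1-pH}|\Delta_IY|^p\Big)^{1/p}\Big|\le C\delta_n^{1-H}\sup_J|Y|. \tag{3.4}$$

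Suppose that nonnegative random weights $c_I$ satisfy $\sum_Ic_I\to\int_Jf\,ds$ in probability for every $J$. Then $\sum_I\varphi(b)c_I\to\int_J\varphi f\,ds$ for every positive continuous $\varphi$. Indeed, splitting $J$ into short intervals gives the lower bound, and covering it by slightly overlapping short intervals gives the upper bound. Taking $\varphi(s)=s^{\mp p\alpha}$ and using (3.4), we find that (ii) is equivalent to

$$V_n^p(Y;J)\to m_p\int_Js^{-p\alpha}ds\quad\text{in probability, for every }J. \tag{3.5}$$

*Step* 2. Apply Theorem 2.6 with $w(s)=s^{-\alpha}$. It shows that $N$ is continuous and $d\langle N\rangle=s^{-2\alpha}ds$. By Lévy's theorem, $W_t=\int_0^ts^\alpha dN_s$ is a Brownian motion.

*Step* 3. By Lemma 2.2(iii), $Y_t=\kappa\int_0^t(t-s)^\alpha s^{-\alpha}dW_s$, and therefore $EY_t^2=Ct$. We may thus let $a\downarrow0$ in (3.3), in $L^2$, and obtain

$$B_t=t^\alpha Y_t-\alpha\int_0^tz^{\alpha-1}Y_z\,dz.$$

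Since $\int_0^tz^{\alpha-1}\|Y_z\|_{L^2}\,dz<\infty$, the stochastic Fubini theorem turns this identity into (3.2). $\square$

REMARK 3.3. Theorem 3.2 contains Theorem 1.1. Take $t_i^n=i2^{-n}$. Condition (a) or (b) of that theorem gives $V^p_n(B;[0,t])\to m_pt$ for dyadic $t$, with $p=\frac1H$ or $p=2$ respectively. Subtraction gives (ii) for intervals with dyadic endpoints, and monotonicity in $J$ gives it for all intervals.

The rest of the section concerns condition (iii). We first determine what remains true without it.

PROPOSITION 3.4. *Let $H\ge\frac12$ and $1\le p<2$. Suppose that $B$ satisfies (i) and that $M$ is continuous. Then (ii) holds if and only if the absolutely continuous part of $d\langle M\rangle$ is $\theta^2s^{1-2H}ds$. In that case $B=B^H+S$, where $B^H$ is an fBm and the fundamental transform of $S$ is a continuous local martingale with singular bracket.*

PROOF. Condition (ii) is equivalent to (3.5). By Proposition 2.7, applied to $N=M/\theta$, this means that $\sigma_s=s^{-\alpha}$ almost everywhere. In that case $W=\int s^\alpha1_{D^c}\,dN$ is a Brownian motion. The fBm (3.2) has transform $\int1_{D^c}\,dM$, so $B-B^H$ has transform $\int1_D\,dM$. $\square$

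Although the singular part leaves the limit unchanged, it slows down the convergence.

THEOREM 3.5. *Let $H\ge\frac12$ and $1<p<2$, and let the partitions be uniform. A continuous process $B$ with $B_0=0$ is an fBm with Hurst parameter $H$ if and only if it satisfies (i) and (ii) of Theorem 3.2 and the following two conditions.*

 (iv) *The paths of $B$ are Hölder continuous of every order less than $H$ on compact subintervals of $(0,\infty)$.*

 (v) *Every $t>0$ is interior to an interval $J$ for which there is $\eta>0$ with*

$$P\big(V_n^p(B;J)>m_p|J|+\delta_n^\eta\big)\to0.$$

PROOF. An fBm satisfies (i), (ii) and (iv), and it satisfies (v) by Lemma 2.3.

Conversely, assume the four conditions. By Lemma A.4, $N=M/\theta$ is continuous, and it is locally Hölder continuous on $(0,\infty)$ of every order less than $\frac12$. By Proposition 3.4,

$$d\langle N\rangle=s^{-2\alpha}ds+d\nu.$$

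Fix $J=[u,v]$ and $\eta$ as in (v). We show that $\nu((u,v))=0$ almost surely. Countably many such open intervals cover $(0,\infty)$, so Theorem 3.2 will then apply. Write $h=\delta_n$ and fix

$$0<\varepsilon<\min\{\eta,\,1-H,\,\tfrac1{12}\}.$$

*Step* 1. Let $\tau$ be the infimum of the times $t\in[u/2,v]$ at which the $(\frac12-\varepsilon)$-Hölder seminorm of $N$ on $[u/2,t]$ exceeds $K$, with $\tau=v$ if there is no such time. Then $P(\tau=v)\to1$ as $K\to\infty$. Put

$$\bar N=\int1_{(u/2,\tau]}\,dN,\qquad L^I_s=\int_0^sk_I\,d\bar N,\qquad \Sigma_n=\sum_Ihb^{p\alpha}|L^I_b|^p.$$

Applying (2.5) to $\bar N$ stopped at $s$ gives the deterministic bound

$$|L^I_s|\le\kappa Kh^{-\varepsilon}\int x^{1/2-\varepsilon}|dg|(x)=Ch^{-\varepsilon}. \tag{3.6}$$

By (2.4), (3.4) and (v), there is a finite random variable $\Xi$ such that, on $\{\tau=v\}$ and outside an event whose probability tends to zero,

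$$\Sigma_n\le m_p|J|+h^\eta+\Xi h^{1-H}. \tag{3.7}$$

*Step* 2. Let $F(x,y)=E|x+\sqrt y\,G|^p$. This function is continuous for $y\ge0$ and smooth for $y>0$. It satisfies $F_y=\frac12F_{xx}$ and $F(x,y)\ge m_py^{p/2}$. For $0<y\le(u/2)^{-2\alpha}$,

$$|F_x|\le C(1+|x|)^{p-1},\qquad F_{xx}=p(p-1)E|x+\sqrt y\,G|^{p-2}\ge c(1+|x|)^{p-2}. \tag{3.8}$$

Put $b'=b-\sqrt h$, and take $n$ so large that $u/2<b'\le b-2h$ for all cells in $J$. For $s\in[b',b]$ let

$$y_s=\int_s^bk_I^2(z)z^{-2\alpha}dz.$$

Apply Itô's formula to $F(L^I_s,y_s)$ on $[b',b)$ and let $s\uparrow b$. On $\{\tau=v\}$, the term containing $F_y$ cancels the contribution of the absolutely continuous part of the bracket. What remains is

$$|L_b^I|^p=F(L^I_{b'},y_{b'})+T_I+\frac12\int_{b'}^bF_{xx}(L^I_s,y_s)k_I^2(s)\,\nu(ds), \tag{3.9}$$

where $T_I=\int_{b'}^bF_x(L_s^I,y_s)\,dL^I_s$.

*Step* 3. We multiply (3.9) by $hb^{p\alpha}$, sum over $I$, and estimate the three terms.

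By (2.2), $y_{b'}\ge b^{-2\alpha}(1-Ch^{1-H})$. So the first term contributes at least $m_p|J|-Ch^{1-H}$.

By (3.6) and (3.8), $ET_I^2\le Ch^{-2\varepsilon}E|L^I_b|^2\le Ch^{-4\varepsilon}$. The variables $T_I$ of two cells are orthogonal if the right endpoints differ by at least $\sqrt h$. Only $O(h^{-3/2})$ pairs of cells fail this condition, so

$$E\Big(\sum_Ihb^{p\alpha}T_I\Big)^2\le Ch^{1/2-4\varepsilon}=o(h^{2\varepsilon}).$$

Again by (3.6) and (3.8), $F_{xx}(L_s^I,y_s)\ge ch^\varepsilon$. The interval $(b',b]$ contains both $I$ and the preceding cell, and $\nu$ has no atoms. By (2.3), the third term therefore contributes at least $ch^\varepsilon\nu((u+h,v-2h))$.

Altogether, on $\{\tau=v\}$,

$$\Sigma_n\ge m_p|J|+h^\varepsilon\big[c\,\nu((u+h,v-2h))-o_P(1)\big].$$

Compare this with (3.7), divide by $h^\varepsilon$ and let $n\to\infty$. We get $\nu((u,v))=0$ almost surely on $\{\tau=v\}$. Finally let $K\to\infty$. $\square$

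COROLLARY 3.6. *Let $H>\frac12$, and let $B$ be continuous with $B_0=0$. Then $B$ is an fBm with Hurst parameter $H$ if and only if it satisfies (i) and (iv) and, for every $t>0$, there is $\eta>0$ such that*

$$n^\eta\Big(\sum_{k=1}^n|B_{tk/n}-B_{t(k-1)/n}|^{1/H}-m_{1/H}\,t\Big)\to0\quad\text{in probability}.$$

PROOF. Necessity follows from Lemma 2.3. For sufficiency, use the dyadic partitions as in Remark 3.3. This gives (ii), and it gives the estimate in (v) for intervals with dyadic endpoints. $\square$

We finish by showing that the threshold $p=2$ in Theorem 3.2 and the polynomial rate in Theorem 3.5 are optimal.

PROPOSITION 3.7. *Let $H\in(0,1)$ and $1\le p<2$. Let $\psi:(0,1]\to(0,1]$ be nondecreasing, with $\psi(\delta)\to0$ and $\log\psi(\delta)/\log\delta\to0$ as $\delta\downarrow0$. There is a centered square integrable process $B$ with $B_0=0$ that is not an fBm and has the following properties.*

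(a) *Its paths are Hölder continuous of every order less than $H$ on bounded intervals.*

(b) *Its fundamental transform is a continuous square integrable martingale.*

(c) *For every sequence of partitions with $\delta_n\le1$ and every compact interval $J\subset[0,\infty)$,*

$$E\big|V_n^p(B;J)-m_p|J|\big|\le C_J\,\psi(\delta_n).$$

PROOF. Put

$$e(m)=\Big(\frac1p-\frac12\Big)^{-1}\log_2\frac1{\psi(4^{-m-1})}.$$

Then $e(m)=o(m)$. Let $\nu_0$ be the periodic measure given by Lemma A.5. Take an fBm $B^H$, a Brownian motion $W'$ and a uniform variable $U$ on $[0,1]$, all independent. Define

$$\nu(A)=\nu_0\big((A\cap[1,2])+U\big),\qquad N_t=W'_{\nu([0,t])}.$$

Because of the random shift, $E\nu(A)\le|A|$ for every Borel set $A$.

By Kolmogorov's criterion, $N$ is Hölder continuous of every order less than $\frac12$, and its Hölder norms have all moments. By (A.1), the process $X_t=\kappa\int_0^t(t-s)^\alpha dN_s$ has the same properties for every order less than $H$. It satisfies (2.1) and vanishes on $[0,1]$. Set

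$$S_t=\int_0^ts^\alpha dX_s,\qquad B=B^H+S.$$

Then $B$ is centered and square integrable, and it satisfies (a). Its transform is the sum of $\theta N$ and the transform of $B^H$, which gives (b). The bracket of this sum has the nonzero singular part $\theta^2\nu$, so $B$ is not an fBm.

To prove (c), write $\delta=\delta_n$ and choose $m\ge0$ with $2^{-m-1}<\sqrt\delta\le2^{-m}$. For a cell $I$, write $\int k_I^2\,d\nu=Q_1+Q_2$, where $Q_1$ is the integral over $[b-2^{-m},b]$. By (2.2),

$$EQ_1\le1,\qquad EQ_2\le C\delta^{1-H}.$$

The event $\{Q_1>0\}$ requires $[b-2^{-m},b]+U$ to meet a dyadic interval of length $2^{-m}$ charged by $\nu_0$. Its probability is therefore at most $C2^{-e(m)}$. Hölder's inequality gives $EQ_1^{p/2}\le C2^{-e(m)(1-p/2)}$.

Apply (3.3) to the pair $(S,X)$, and then BDG. We obtain

$$\|h^{-H}\Delta_IS\|_{L^p}\le C\big(2^{-e(m)(1/p-1/2)}+\delta^{(1-H)/2}\big)\le C\psi(\delta).$$

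Here we used that $4^{-m-1}<\delta$ and that every positive power of $\delta$ is $O(\psi(\delta))$. The inequality $\big||x+y|^p-|x|^p\big|\le p|y|(|x|+|y|)^{p-1}$ and Hölder's inequality now give

$$E|V_n^p(B;J)-V_n^p(B^H;J)|\le C\psi(\delta).$$

Lemma 2.3 completes the proof. $\square$

REMARK 3.8. With $p=\frac1H$, Proposition 3.7 shows that absolute continuity cannot be deleted from Theorem 1.1(a) for any $H\in(\frac12,1)$.

Also, condition (iv) of Theorem 3.5 cannot be weakened to one fixed order below $H$. To see this, take $\Lambda=\{d,2d,\dots\}$, with $d\ge2$, in the construction of Lemma A.5. The proof above, with $e(m)=m/d$, then gives a process that is not an fBm, satisfies (i), (ii) and (v), and is Hölder continuous of every order less than $H-\frac1{2d}$.

## APPENDIX

### A.1. Averaging and compensation lemmas.

LEMMA A.1. *If $\varphi\in L^1(\mathbb R)$ and $f$ is bounded and measurable, then*

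$$\sum_I\int_{\mathbb R}\varphi\big((b-s)/h\big)f(s)\,ds\to\int_{\mathbb R}\varphi\,dx\int_Jf\,ds.$$

PROOF. Both sides are bounded by $|J|\,\|\varphi\|_1\|f\|_\infty$, so we may assume that $\varphi$ is bounded with compact support. The sum equals $\int_Jf_n\,dt$, where $f_n(t)=\int\varphi(x)f(b-hx)\,dx$ for $t\in I\subset J$, and $f_n=0$ elsewhere. The functions $f_n$ are uniformly bounded. They converge to $f(t)\int\varphi\,dx$ at every Lebesgue point $t$ of $f$ interior to $J$. $\square$

LEMMA A.2. *Let $\alpha\ge0$ and $0<r<1$. For a finite measure $\mu$ with absolutely continuous part $\mu_{ac}$, put $A_n(\mu)=\sum_Ih(\int k_I^2\,d\mu)^r$. Then*

$$A_n(\mu)\le C\mu(\mathbb R)^r,\qquad\limsup_nA_n(\mu)\le C\mu_{ac}(\mathbb R)^r,$$

*where $C$ depends only on $H$, $r$ and $|J|$.*

PROOF. For $t\in I$ we have

$$k_I^2(s)\le Ch^{-1}(1+|t-s|/h)^{2\alpha-2}.$$

Since $2\alpha-2<-1$, it follows that $\int k_I^2\,d\mu\le C\mu^*(t)$, where $\mu^*$ is the Hardy–Littlewood maximal function. The weak type inequality $|\{\mu^*>x\}|\le C\mu(\mathbb R)/x$ (see [10]) gives $\int_J(\mu^*)^r\,dt\le C\mu(\mathbb R)^r$. This proves the first bound.

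Suppose that $\mu$ is carried by a compact null set. The same kernel estimate shows that $\int k_I^2\,d\mu\to0$ as $I$ shrinks to a point outside this set. By dominated convergence, $A_n(\mu)\to0$.

In general, inner regularity writes $\mu$ as the sum of $\mu_{ac}$, a measure carried by a compact null set, and a measure of arbitrarily small mass. Since $A_n$ is subadditive, the second bound follows. $\square$

LEMMA A.3. *For each $n$, let $(\xi_{n,i})_i$ be a finite nonnegative sequence adapted to a filtration $(\mathcal G_{n,i})_i$. Suppose that $\max_i\xi_{n,i}$ is bounded by a constant $C$ and tends to zero in probability, and that the sums $\sum_i\xi_{n,i}$ are tight. Then*

$$\sum_i\big(\xi_{n,i}-E(\xi_{n,i}\mid\mathcal G_{n,i-1})\big)\to0\quad\text{in probability}.$$

PROOF. Let $\chi_{n,i}$ be the indicator of $\{\sum_{j<i}\xi_{n,j}\le K\}$. By orthogonality,

$$E\Big(\sum_i\chi_{n,i}\big(\xi_{n,i}-E(\xi_{n,i}\mid\mathcal G_{n,i-1})\big)\Big)^2\le E\sum_i\chi_{n,i}\xi_{n,i}^2\le(K+C)\,E\max_i\xi_{n,i}\to0.$$

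By tightness, the probability that some $\chi_{n,i}$ vanishes is small for large $K$, uniformly in $n$. $\square$

### A.2. The fundamental transform of Hölder continuous paths.

We use the following theorem of Hardy and Littlewood ([9], Sections 3 and 13). Let $f$ be $\gamma$-Hölder continuous on $[0,T]$ with $f(0)=0$. Assume that $0<\gamma<1$, $|\beta|<\frac12$ and $0<\gamma+\beta<1$. Then

$$f^{(\beta)}(t):=\int_0^t(t-s)^\beta df(s)=\frac d{dt}\int_0^t(t-s)^\beta f(s)\,ds\quad\text{satisfies}\quad\|f^{(\beta)}\|_{\gamma+\beta}\le C\|f\|_\gamma, \tag{A.1}$$

where $\|\cdot\|_\gamma$ is the Hölder seminorm on $[0,T]$.

LEMMA A.4. (i) *If $B$ is Hölder continuous of every order less than $H$ on bounded intervals, then its fundamental transform exists and equals (1.1).*

(ii) *If $B$ satisfies condition (iv) of Theorem 3.5 and has a fundamental transform $M$, then $M$ is continuous. Moreover, $M$ is Hölder continuous of every order less than $\frac12$ on compact subintervals of $(0,\infty)$.*

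PROOF. (i) Integration by parts shows that $Y$ exists and is Hölder continuous of every order less than $H\wedge\frac12$; for $\alpha>0$ this is Lemma A.5 of [4]. Since $H\wedge\frac12>\alpha$, we can apply (A.1) to $Y$ with $\beta=-\alpha$.

(ii) On $(0,\infty)$, the path $Y$ has the same local Hölder exponents as $B$. Fix $z>0$ and write $Y=Y_{\cdot\wedge z}+f$. The contribution of $Y_{\cdot\wedge z}$ to the right side of (3.1) is smooth on $(z,\infty)$. By (A.1), the contribution of $f$ has a derivative that is Hölder continuous of every order less than $H-\alpha=\frac12$. Since $M$ is right-continuous, it equals the sum of the two derivatives everywhere on $(z,\infty)$. As $z$ is arbitrary and $M$ is right-continuous at $0$, the assertion follows. $\square$

### A.3. Singular measures with prescribed sparsity.

LEMMA A.5. *Let $e(m)\ge0$ satisfy $e(m)=o(m)$. There is a $1$-periodic singular measure $\nu_0$ on $\mathbb R$, of mass one per period, with the following properties.*

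(i) *For every $\gamma<1$, $\nu_0(A)\le C_\gamma|A|^\gamma$ for all intervals $A$ of length at most one.*

(ii) *In each period, at most $C2^{m-e(m)}$ dyadic intervals of length $2^{-m}$ have positive measure.*

PROOF. Let $\bar e$ be the least concave majorant of $e(m)+\sqrt m$. It is nondecreasing, unbounded and $o(m)$, and its increments tend to zero. Put

$$\Lambda=\{m\ge1:\lfloor\bar e(m)\rfloor>\lfloor\bar e(m-1)\rfloor\},\qquad\lambda(m)=\#(\Lambda\cap[1,m]).$$

Then $\lambda(m)=\bar e(m)+O(1)$. Let $\nu_0$ be the periodic extension of the law of $\sum_{j\ge1,\,j\notin\Lambda}\epsilon_j2^{-j}$, where the $\epsilon_j$ are independent and uniform on $\{0,1\}$.

In each period, exactly $2^{m-\lambda(m)}$ dyadic intervals of length $2^{-m}$ are charged, each with mass $2^{\lambda(m)-m}$. This gives (ii). It also gives (i), because $\lambda(m)=o(m)$. The charged intervals have total length $2^{-\lambda(m)}\to0$, so $\nu_0$ is singular. $\square$
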